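# The Borg, Denisov–Rakhmanov and Kotani–Remling theorems for complex potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H=-d^2/dx^2+q$ with a bounded complex potential $q$. Pushnitski and Štampach attached to $H$ a spectral pair $(\nu,\psi)$, in which $\nu$ is a spectral measure of $|H|$. We study what an absolutely continuous part of $\nu$ implies about $q$. Near a constant $c>0$, we classify the reflectionless potentials for which $|H|$ has spectrum $[c,\infty)$. In contrast with Borg's theorem, they form an infinite-dimensional family: the imaginary part is arbitrary, and it determines the real part. We prove a Denisov–Rakhmanov theorem with this family as the limit set. We also prove that a finitely valued complex step potential is eventually periodic if $\nu$ has an absolutely continuous part above a threshold, even though reflectionless complex potentials are not determined by their restriction to a half-line. For $H+c$ with $c$ large, the results cover the whole spectrum.

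## 1. Introduction and main results

### 1.1. Foreword

In [PS1], the spectral pair was proposed as a replacement for the spectral measure of a non-self-adjoint Schrödinger operator, and was shown to determine the potential. A spectral measure is also expected to do more: its qualitative properties should translate into qualitative properties of the potential. For real potentials, the strongest results of this kind concern absolutely continuous spectrum. We find their counterparts for the spectral pair.

### 1.2. Warm-up: real potentials

Let $q$ be real and bounded. Three classical statements are our models.

- *Borg* [B], in the reflectionless form of [CGHL]. A reflectionless potential on $\mathbb R$ with spectrum $[c,\infty)$ is equal to $c$.
- *Denisov–Rakhmanov* [D, R1]. If a half-line operator has essential spectrum $[c,\infty)$ and its spectral density is positive a.e. there, then $q-c$ tends weakly to zero at infinity.
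- *Kotani–Remling* [K, R1, R2]. A finitely valued step potential with some absolutely continuous spectrum is eventually periodic.

Behind them lies the identity $m_+=-\overline{m_-}$ between the Weyl functions of a reflectionless potential. Because of it, the left half of the potential determines the right half.

### 1.3. The spectral pair and reflectionless potentials

From now on $q$ is bounded and complex. We write $H$ for $-d^2/dx^2+q$ on $L^2(\mathbb R_+)$ with the condition $f'(0)+\alpha f(0)=0$, $\alpha\in\mathbb C\cup\{\infty\}$, and $H_{\mathbb R}$ for the operator on the line. The hermitisation
$$\mathbf H=\begin{pmatrix}0&H\\ H^*&0\end{pmatrix}$$
is unitarily equivalent to $|H|\oplus(-|H^*|)$. By [PS1, Theorem 1.2], its spectral matrix has the form $\begin{pmatrix}1&\psi\\ \overline\psi&1\end{pmatrix}d\nu$. We put
$$S_{\rm ac}=\{s>0: d\nu/ds>0\}.$$
This is an essential support of the absolutely continuous spectrum of $|H|$.

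For $q$ on the line and $s\notin\mathbb R$, let $\Lambda_\pm(s)$ be the two-dimensional space of solutions of $\mathbf HF=sF$ that are square integrable near $\pm\infty$. These spaces have boundary values at a.e. real $s$. For real $s$, the *flux* $\operatorname{Im}(\overline{F_1}F_2'+\overline{F_2}F_1')$ of a solution is independent of $x$.

**Definition 1.1.** A potential on $\mathbb R$ is *reflectionless* on $E\subset(0,\infty)$ if, for a.e. $s\in E$, the space $\Lambda_+(s+i0)\cap\Lambda_-(s-i0)$ contains a solution with non-zero flux. It is *$c$-transparent* if it is reflectionless on $(c,\infty)$ and the spectrum of $|H_{\mathbb R}|$ is contained in $[c,\infty)$.

For real $q\ge0$, this is the usual notion of a reflectionless potential.

Throughout, $\varepsilon>0$ is a small absolute constant and $\|\cdot\|$ is the $L^\infty$ norm. For $c>0$ let
$$\mathcal B_c=\{q:\ \|\operatorname{Re}q-c\|\le\varepsilon c,\ \|\operatorname{Im}q\|\le\varepsilon c\}.$$
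Every bounded potential enters this class when a large constant $c$ is added to it. Define the threshold $s_*(q)=0$ if $q\in\mathcal B_c$ for some $c$, and $s_*(q)=\|q\|/\varepsilon$ otherwise.

### 1.4. Main results

We begin with the counterpart of Borg's theorem.

**Theorem 1.2.** *Let $c>0$ and let $V\in L^\infty(\mathbb R)$ be real, with $\|V\|\le\varepsilon c$. There is exactly one $c$-transparent potential $q\in\mathcal B_c$ with $\operatorname{Im}q=V$. Write it as*
$$\boxed{q=c+\mathcal W_c[V]+iV.}$$

1. *For this potential, $|H_{\mathbb R}|$ is unitarily equivalent to $-d^2/dx^2+c$ on $L^2(\mathbb R)$.*
2. *The map $\mathcal W_c$ is even, commutes with translations, is weak-∗ continuous, and satisfies $\|\mathcal W_c[V]\|\le C\|V\|^2/c$.*

The choice $V=0$ gives $q=c$. A non-constant periodic $V$ gives a non-constant periodic potential for which $|H_{\mathbb R}|$ has no gaps. If $V$ takes independent random values on unit intervals, $|H_{\mathbb R}|$ is still purely absolutely continuous for every realisation.

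If $V\ne0$ vanishes on $(-\infty,0)$, then $q$ and $\overline q$ are distinct transparent potentials that agree on $(-\infty,0)$. So the continuation principle of Section 1.2 is false for complex potentials.

Next comes the Denisov–Rakhmanov theorem. In it, $\operatorname{Im}q$ is extended by zero to the negative half-line.

**Theorem 1.3.** *Let $q\in\mathcal B_c$ be a potential on $\mathbb R_+$, and put $u=\operatorname{Re}q-c-\mathcal W_c[\operatorname{Im}q]$. Suppose that*
$$\sigma_{\rm ess}(|H|)\subset[c,\infty)\quad\text{and}\quad d\nu/ds>0\ \text{ for a.e. } s>c.\tag{1.1}$$
*Then, for every $t>0$,*
$$\boxed{\lim_{x\to\infty}\int_x^{x+t}u(x')\,dx'=0.}$$
*Conversely, (1.1) holds if $u\in L^1(\mathbb R_+)$.*

Thus (1.1) says nothing about $\operatorname{Im}q$, but it fixes $\operatorname{Re}q$ asymptotically in terms of $\operatorname{Im}q$.

The Kotani–Remling theorem survives, although the principle behind its classical proof does not.

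**Theorem 1.4.** *Let $\ell>0$ and let $q(x)=q_n$ for $n\ell\le x<(n+1)\ell$, where the sequence $(q_n)_{n\ge0}$ takes finitely many complex values. If $S_{\rm ac}\cap(s_*(q),\infty)$ has positive measure, then $(q_n)$ is eventually periodic.*

In particular, if $(q_n)$ is not eventually periodic, then $|H+c|$ has no absolutely continuous spectrum at all for $c\ge\|q\|/\varepsilon$. By Theorem 1.2, it is not enough to assume that $\operatorname{Im}q$ alone is such a step function.

### 1.5. The method

Above the threshold, $\mathbf HF=sF$ has one oscillating and one exponential channel. We remove the second one exactly (Proposition 4.2). What remains is the scalar equation
$$-h''+\bigl(\operatorname{Re}q+U(x,s)\bigr)h=sh,$$
where $U$ is small, analytic in $s$, real for real $s$, and determined by $q$ on $(-\infty,x)$.

This gives the following form of Remling's theorem, used in the proofs of Theorems 1.3 and 1.4. A *right limit* of $q$ is a weak-∗ limit in $L^\infty(\mathbb R)$ of shifts $q(\cdot+x_j)$ with $x_j\to+\infty$.

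**Proposition 1.5.** *Every right limit of $q$ is reflectionless on $S_{\rm ac}\cap(s_*(q),\infty)$.*

Theorem 1.2 comes from a Riccati equation in which $\operatorname{Re}q$ is one of the unknowns. For Theorem 1.4, the scalar equation gives only one relation among the three entries of the Green's matrix. The missing information comes from continuing this relation towards the imaginary $s$-axis, where the two channels exchange roles.

### 1.6. Organisation of the paper

Section 2 discusses earlier work, and Section 3 fixes notation. The scalar equation is derived in Section 4, and Proposition 1.5 is proved in Section 5. Theorems 1.2 and 1.3 are proved in Sections 6 and 7, and Theorem 1.4 in Section 8. Section 9 states what remains open.

## 2. Related literature

### 2.1. The spectral pair

We use two results of [PS1]: the structure of the spectral matrix, and the uniqueness theorem [PS1, Theorem 1.4], which says that $(\nu,\psi)$ determines $q$ and $\alpha$. For $q\in L^1(\mathbb R_+)$, the paper [PS2] constructs Jost solutions and shows that the absolutely continuous spectrum of $|H|$ is simple and fills $[0,\infty)$. Our solutions $n_\pm$ below are analogues of its decaying exponential Jost solution, for potentials with no decay.

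### 2.2. Matrix operators

The operator $\mathbf H$ is a $2\times2$ system. The matrix versions known to us of Borg's theorem [CGHL], of Kotani's determinism theorem [KS], and of Remling's theorems [A, CF] require maximal multiplicity. The last of these papers includes finitely valued potentials. Here the multiplicity is one out of a possible two (Lemma 4.4), and Theorem 1.2 shows that the conclusions of those theorems can then fail.

For ergodic finite-range operators whose cocycles are partially hyperbolic with two-dimensional centre, Ge, Jitomirskaya and You [GJY] proved a partial reflectionless property. This is the closest precedent for Proposition 1.5. Continuum forms of Kotani's theorem for real potentials are given in [KLS].

### 2.3. Borrowed ideas

Remling's theorem rests on work of Breimesser and Pearson [BP]. Our proof in Section 5 follows the idea of [R3] that it expresses semicontinuity of a reflection coefficient. Gluing two Weyl functions into one function of the momentum, as in Section 7, is standard for real potentials [HMR]. Treating a coefficient as an unknown that absorbs an obstruction, as in Section 6, resembles Moser's modifying terms [M].

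## 3. Preliminaries: the real form of $\mathbf H$

### 3.1. The equation

Put $F=2^{-1/2}(a-ib,\,a+ib)^T$ and $y=(a,b)^T$. This unitary substitution turns $\mathbf H$ into the real operator
$$L=-\xi\frac{d^2}{dx^2}+\begin{pmatrix}\operatorname{Re}q&-\operatorname{Im}q\\-\operatorname{Im}q&-\operatorname{Re}q\end{pmatrix},\qquad \xi=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.$$
The equation $Ly=sy$ reads
$$a''=(\operatorname{Re}q-s)a-(\operatorname{Im}q)b,\qquad b''=(\operatorname{Re}q+s)b+(\operatorname{Im}q)a.\tag{3.1}$$
The bilinear Wronskian $[y,\tilde y]=y^T\xi\tilde y'-y'^T\xi\tilde y$ of two solutions is constant, and it vanishes on each $\Lambda_\pm(s)$. The flux equals $[\overline y,y]/2i$. Since $L$ is real, $\Lambda_-(s-i0)=\overline{\Lambda_-(s+i0)}$.

### 3.2. Weyl and Green's matrices

Define $M_\pm(s)$ by $\xi y'(0)=\pm M_\pm(s)y(0)$ for $y\in\Lambda_\pm(s)$. These are symmetric Herglotz matrices. Up to a constant unitary conjugation, $M_+$ is the Dirichlet $M$-function of [PS1]. The resolvent kernel $G(x,x';s)$ of $L$ on the line satisfies
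$$G(s):=G(0,0;s)=-(M_++M_-)^{-1}.$$
The matrix $\begin{pmatrix}0&-1\\1&0\end{pmatrix}$ anticommutes with $L$. Hence
$$G_{22}(s)=-\overline{G_{11}(-\overline s)},\qquad G_{12}(s)=\overline{G_{12}(-\overline s)}.\tag{3.2}$$

For any $\alpha$, the imaginary part of the $M$-function of $\mathbf H$ is the matrix of the flux form in a basis of $\Lambda_+$. Therefore, for a.e. $s>0$,
$$s\in S_{\rm ac}\iff\text{the flux does not vanish identically on }\Lambda_+(s+i0).\tag{3.3}$$

### 3.3. Normalisation

By rescaling $x$, we may assume that
$$q=c+W+iV,\qquad c\in\{0,1\},\qquad W,V\text{ real},\qquad \|W\|,\|V\|\le\varepsilon.\tag{3.4}$$
A half-line potential is extended to the line by the value $c$. Changing boundary conditions at $0$, or decoupling there, is a finite rank perturbation of the resolvent.

If $c=1$, then $|H_{\mathbb R}|\ge1-\varepsilon$, and so $S_{\rm ac}\subset[1-\varepsilon,\infty)$. In both cases it therefore suffices to consider $s>1/4$. We put
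$$\mathcal D=\{s:\operatorname{Re}s>1/4,\ |\operatorname{Im}s|<\operatorname{Re}s\},\qquad\mathcal D_+=\mathcal D\cap\{\operatorname{Im}s>0\}.$$

## 4. Reduction to a scalar equation

### 4.1. The recessive solution

For $\operatorname{Re}s>0$ let $\kappa=\sqrt{c+s}$ and $\mu=\sqrt{c-s}$, with non-negative real parts. Since $|c+s|\ge|c-s|$, we have
$$(\operatorname{Re}\kappa)^2-(\operatorname{Re}\mu)^2\ge\operatorname{Re}s.$$
Define $\gamma>0$ by $2\gamma^2=(\operatorname{Re}\kappa)^2+(\operatorname{Re}\mu)^2$. We write (3.1) as
$$a''=\mu^2a+f_1,\quad b''=\kappa^2b+f_2,\qquad f_1=Wa-Vb,\quad f_2=Va+Wb.\tag{4.1}$$
In the next lemma, $W$ and $V$ may be complex.

**Lemma 4.1.** *There is an absolute $\varepsilon_0>0$ such that the following holds for $\operatorname{Re}s>1/8$ and $\|W\|,\|V\|\le\varepsilon_0$. The solutions of (4.1) that are $O(e^{\gamma x})$ as $x\to-\infty$ are the multiples of one solution $n_-=(a,b)^T$. The component $b$ has no zeros, and $\eta=a/b$ satisfies $|\eta|\le1/2$.*

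*The values $\eta(x)$, $\eta'(x)$ and $b'(x)/b(x)$ are analytic in $(s,W,V)$, real for real data, and determined by $W,V$ on $(-\infty,x)$. If $|\operatorname{Im}s|<2\operatorname{Re}s$, then*
$$|\eta|\le\frac{C\|V\|}{|s|},\qquad|\eta'|\le\frac{C\|V\|}{|s|^{1/2}},\qquad\Bigl|\frac{b'}b-\kappa\Bigr|\le\frac{C\varepsilon_0}{|s|^{1/2}}.\tag{4.2}$$

*Proof.* Fix $x_1$ and use the norm $\|y\|_\gamma=\sup_{x\le x_1}e^{\gamma(x_1-x)}|y(x)|$. When $W=V=0$, the only solutions of finite norm are the multiples of $(0,e^{\kappa x})^T$. So a function of finite norm solves (4.1) if and only if
$$\begin{aligned}a(x)&=\int_{-\infty}^x\frac{\sinh\mu(x-t)}{\mu}f_1(t)\,dt,\\ b(x)&=b(x_1)e^{\kappa(x-x_1)}-\int_{-\infty}^{x_1}\frac{e^{-\kappa|x-t|}-e^{-\kappa(2x_1-x-t)}}{2\kappa}f_2(t)\,dt.\end{aligned}\tag{4.3}$$
The two kernels are bounded by $\sinh((x-t)\operatorname{Re}\mu)/\operatorname{Re}\mu$ and $e^{-|x-t|\operatorname{Re}\kappa}/\operatorname{Re}\kappa$. Hence the two integral operators have norms at most
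$$\frac1{\gamma^2-(\operatorname{Re}\mu)^2}\le\frac2{\operatorname{Re}s},\qquad\frac2{(\operatorname{Re}\kappa)^2-\gamma^2}\le\frac4{\operatorname{Re}s}.$$
For small $\varepsilon_0$, the Neumann series gives a unique solution for each value of $b(x_1)$. This proves the qualitative assertions; for analyticity in $s$, keep $\gamma$ locally fixed.

If $b(x_1)=1$, then $\|b\|_\gamma\le2$, $\|f_1\|_\gamma\le C\|V\|$ and $\|a\|_\gamma\le C\|V\|/\operatorname{Re}s$. Moreover,
$$a'(x_1)=\int_0^\infty\cosh(\mu t)f_1(x_1-t)\,dt,\qquad b'(x_1)=\kappa+\int_0^\infty e^{-\kappa t}f_2(x_1-t)\,dt.\tag{4.4}$$
The bounds follow. ∎

Reversing $x$ gives a solution $n_+$ that is recessive at $+\infty$. For $s\in\mathcal D$, normalise both solutions by $b(0)=1$. Then (4.2) gives $[n_+,n_-]=-2\kappa+O(\varepsilon_0|s|^{-1/2})\ne0$. The space of all solutions therefore splits as
$$\mathbb Cn_+\oplus\mathbb Cn_-\oplus\mathcal C(s),\qquad\mathcal C(s)=\{y:[n_+,y]=[n_-,y]=0\}.\tag{4.5}$$

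### 4.2. The scalar equation

Let $\theta=\operatorname{artanh}\eta$, and put
$$B(\theta)=\begin{pmatrix}\cosh\theta&\sinh\theta\\\sinh\theta&\cosh\theta\end{pmatrix},\qquad e=\begin{pmatrix}\cosh\theta\\-\sinh\theta\end{pmatrix},$$
$$\boxed{U=3\theta'^2-2s\sinh^2\theta-V\sinh2\theta.}$$

**Proposition 4.2.** *For $s\in\mathcal D$, the map $y\mapsto h=e^Ty$ is an isomorphism from $\mathcal C(s)$ onto the space of solutions of*
$$-h''+(c+W+U)h=sh.\tag{4.6}$$
*It preserves Wronskians: $[y,\tilde y]=h\tilde h'-h'\tilde h$.*

*Proof.* Write $y=B(\theta)(h,\beta)^T$. Since $B^T\xi B=\xi$ and $B^{-1}y'=(h'+\theta'\beta,\ \beta'+\theta'h)^T$, we have
$$[y,\tilde y]=h\tilde h'-h'\tilde h-(\beta\tilde\beta'-\beta'\tilde\beta)+2\theta'(h\tilde\beta-\beta\tilde h).\tag{4.7}$$
In these variables, the first equation of the system is
$$h''+2\theta'\beta'+\theta''\beta+\theta'^2h=(c+W-s\cosh2\theta-V\sinh2\theta)h-(s\sinh2\theta+V\cosh2\theta)\beta.\tag{4.8}$$
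The solution $n_-$ has components $(0,\beta_0)$, where $\beta_0$ has no zeros. Put $p=\beta_0'/\beta_0$. Applying (4.8) to $n_-$ gives
$$2\theta'p+\theta''=-(s\sinh2\theta+V\cosh2\theta).$$
So the terms of (4.8) involving $\beta$ combine to $2\theta'(\beta'-p\beta)$ on the left side.

By (4.7), the condition $[n_-,y]=0$ means that $\beta'-p\beta=-2\theta'h$. Substituting this into (4.8) gives (4.6). Substituting it into (4.7) gives the Wronskian identity. Finally, $h=0$ forces $\beta'=p\beta$, that is, $y\in\mathbb Cn_-$. So the map is injective on the two-dimensional space $\mathcal C(s)$. ∎

We write $U[W,V]$ when the dependence on the potential matters. Clearly $U[W,-V]=U[W,V]$. By (4.2) and Cauchy's estimates, for $s\in\mathcal D$ and $\|W\|,\|\tilde W\|\le\varepsilon_0/2$,
$$\|U\|\le\frac{C\|V\|^2}{|s|},\qquad\|\partial_sU\|\le C\|V\|^2,\qquad\|U[W,V]-U[\tilde W,V]\|\le\frac{C\|V\|^2}{|s|}\|W-\tilde W\|.\tag{4.9}$$
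Under (3.4), $U$ is real for real $s$. For small $\varepsilon$ it follows that
$$\operatorname{Im}(s-U)\ge\tfrac12\operatorname{Im}s,\qquad s\in\mathcal D_+.\tag{4.10}$$

**Lemma 4.3.** *If $q_j$ satisfy (3.4) and $q_j\to q$ weak-∗, then $U_j(\cdot,s)\to U(\cdot,s)$ weak-∗ for each $s\in\mathcal D$.*

*Proof.* The recessive solutions normalised by $b(x_1)=1$ are bounded in $\|\cdot\|_\gamma$ and in $W^{2,\infty}_{\rm loc}$. Each of their $C^1_{\rm loc}$ limit points solves the limiting equation, so by uniqueness it is the recessive solution for $q$. Thus $\theta_j\to\theta$ and $\theta_j'\to\theta'$ pointwise and boundedly, which suffices. ∎

### 4.3. Weyl functions

Let $s\in\mathcal D_+$. The plane $\Lambda_\pm(s)$ contains $n_\pm$, and the Wronskian vanishes on it. By (4.5),
$$\Lambda_\pm(s)=\operatorname{span}(n_\pm,y_\pm),\qquad y_\pm\in\mathcal C(s).$$
The function $h_\pm=e^Ty_\pm$ is a non-zero solution of (4.6), square integrable near $\pm\infty$. Such a solution is unique up to a factor, because the potential in (4.6) is bounded.

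We have
$$(\operatorname{Im}\overline hh')'=-\operatorname{Im}(s-U)|h|^2.\tag{4.11}$$
By (4.10), the functions $m_\pm(x,s)=\pm h_\pm'(x)/h_\pm(x)$ are therefore analytic in $\mathcal D_+$ and have positive imaginary parts. The function $m_-(x,s)$ depends only on $q$ on $(-\infty,x)$.

For $x\ge x'$, the usual formula for the resolvent kernel becomes
$$G(x,x';s)=\frac{y_+(x)y_-(x')^T}{[y_+,y_-]}+\frac{n_+(x)n_-(x')^T}{[n_+,n_-]}.\tag{4.12}$$
Since $e^Tn_-=0$, it follows that
$$g(x,s):=-\frac1{m_+(x,s)+m_-(x,s)}=e^TG(x,x;s)e.\tag{4.13}$$

**Lemma 4.4.** *Fix $x$. For a.e. $s>1/4$, with $m_\pm=m_\pm(x,s+i0)$:*

1. *the flux form on $\Lambda_\pm(s+i0)$ has rank at most one, and it takes the value $\pm|h_\pm(x)|^2\operatorname{Im}m_\pm$ on $y_\pm+\mathbb Cn_\pm$;*
2. *$s\in S_{\rm ac}$ if and only if $\operatorname{Im}m_+>0$;*
3. *$q$ is reflectionless at $s$ if and only if $m_+=-\overline{m_-}$ and $\operatorname{Im}m_+>0$.*

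*Proof.* The splitting (4.5) and the map $y\mapsto h$ are continuous in $s\in\mathcal D$ and real for real $s$. So the description of $\Lambda_\pm$ passes to the boundary wherever $m_\pm$ have finite limits. Part 1 follows from the Wronskian identity, and part 2 then follows from (3.3). By (4.5), $\Lambda_+\cap\overline{\Lambda_-}=\mathbb Cy_+\cap\mathbb C\overline{y_-}$, which gives part 3. ∎

## 5. Right limits: proof of Proposition 1.5

For $m_\pm$ in the closed upper half-plane with $m_++m_-\ne0$, put
$$\mathcal M=\frac1{m_++m_-}\begin{pmatrix}-1&\frac12(m_--m_+)\\\frac12(m_--m_+)&m_+m_-\end{pmatrix},\qquad T=\frac{2\sqrt{\operatorname{Im}m_+\operatorname{Im}m_-}}{|m_++m_-|}.$$
A direct calculation gives $\operatorname{Im}\mathcal M\ge0$ and $4\det\operatorname{Im}\mathcal M=T^2$. Hence
$$T=\inf_K\operatorname{Tr}(K\operatorname{Im}\mathcal M),\tag{5.1}$$
where $K$ runs over a countable dense set of real positive definite matrices of determinant one. Also $T\le1$, with equality only if $m_+=-\overline{m_-}$ and $\operatorname{Im}m_+>0$.

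Let $q(\cdot+x_j)\to q^\infty$. Fix $\zeta$ with $\operatorname{Im}\zeta>0$, and let $h_\zeta$ solve (4.6) with $h_\zeta(0)=1$, $h_\zeta'(0)=-\zeta$. By (4.11), $m_\zeta=-h_\zeta'/h_\zeta$ has positive imaginary part for $x\ge0$ and $s\in\mathcal D_+$. Let $\mathcal M_j(s)$ be the matrix built from $m_+(x_j,s)$ and $m_\zeta(x_j,s)$.

*Step 1: convergence.* Fix $s\in\mathcal D_+$. Normalise $h_\zeta(\cdot+x_j)$ to have unit Cauchy data at $0$. By (4.10) and (4.11), its norm in $L^2(-x_j,0)$ is bounded in $j$. By Lemma 4.3, each limit point solves (4.6) for $q^\infty$ and is square integrable near $-\infty$. Thus $m_\zeta(x_j,s)\to m_-^\infty(0,s)$. In the same way, $m_+(x_j,s)\to m_+^\infty(0,s)$. So $\mathcal M_j(s)\to\mathcal M^\infty(s)$.

*Step 2: boundary values.* For real $s$, equation (4.6) is real, and
$$T=\frac{|[\overline{h_+},h_+]|^{1/2}\,|[\overline{h_\zeta},h_\zeta]|^{1/2}}{|[h_+,h_\zeta]|},$$
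where the brackets are scalar Wronskians. This does not depend on $x_j$. So, for a.e. $s\in S_{\rm ac}\cap(1/4,\infty)$, it equals
$$T_\zeta(s)=\frac{2\sqrt{\operatorname{Im}m_+(0,s+i0)\operatorname{Im}\zeta}}{|m_+(0,s+i0)+\zeta|}.$$
Extend $T_\zeta$ by zero to the rest of $\partial\mathcal D_+$.

By (5.1), the non-negative harmonic function $\operatorname{Tr}(K\operatorname{Im}\mathcal M_j)$ has boundary values at least $T_\zeta$. It therefore dominates the bounded harmonic extension of $T_\zeta$ to $\mathcal D_+$. By Step 1, so does $\operatorname{Tr}(K\operatorname{Im}\mathcal M^\infty)$. Taking boundary values and then the infimum over $K$, we get $T^\infty\ge T_\zeta$ a.e.

*Step 3: conclusion.* Let $\zeta$ run over a countable dense set. Then $\sup_\zeta T_\zeta(s)=1$ wherever $\operatorname{Im}m_+(0,s+i0)>0$. So $T^\infty=1$ a.e. on $S_{\rm ac}\cap(1/4,\infty)$, and Lemma 4.4 completes the proof. ∎

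## 6. Transparent potentials I: existence

In this section and the next, $c=1$ and $s=1+k^2$. Let
$$\Omega=\{k:|\operatorname{Im}k|\le\tfrac1{10}(1+|\operatorname{Re}k|)\},\qquad\Omega_{\rm out}=\{k\in\Omega:|\operatorname{Im}k|\ge\tfrac1{20}(1+|\operatorname{Re}k|)\}.$$
For $k\in\Omega$ we have $s\in\mathcal D$ and $|s|\asymp(1+|k|)^2$. The function $h=\exp\int(ik+w)\,dx$ solves (4.6) if and only if
$$w'+2ikw=W+U[W,V]-w^2.\tag{6.1}$$
We seek $W$ for which (6.1) has a solution that is bounded in $x$ and analytic in $k$ *across the real axis*.

For $k\notin\mathbb R$, the operator $R_k=(d/dx+2ik)^{-1}$ on $L^\infty(\mathbb R)$ has norm $1/(2|\operatorname{Im}k|)$.

### 6.1. Two lemmas

**Lemma 6.1.** *Assume (3.4) and let $k\in\Omega_{\rm out}$. Equation (6.1) has exactly one solution with $\|w(k)\|\le1/40$. It is norm continuous in $k$ and satisfies $\|w(k)\|\le C\varepsilon/(1+|k|)$. If $\operatorname{Re}k>0$ and $\operatorname{Im}k>0$, then*
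$$m_+=ik+w(k),\qquad m_-=ik-w(-k).\tag{6.2}$$

*Proof.* Here $\|R_k\|\le\min(10,C/(1+|k|))$. So $w\mapsto R_k(W+U-w^2)$ is a contraction of the ball of radius $1/40$, and the fixed point obeys the stated bound. The real part of $ik+w$ has the sign of $-\operatorname{Im}k$ and is bounded away from zero. Hence the corresponding $h$ decays at $+\infty$ if $\operatorname{Im}k>0$, and at $-\infty$ if $\operatorname{Im}k<0$. ∎

Let $X_j$ be the Banach space of continuous maps $F:\Omega\to L^\infty(\mathbb R)$, analytic in the interior, with
$$\|F\|_j=\sup_k(1+|k|)^j\|F(k)\|<\infty.$$

**Lemma 6.2.** *For each $F\in X_2$ there is a unique pair $(w,W)\in X_1\times L^\infty(\mathbb R)$ such that*
$$w(k)'+2ikw(k)=W+F(k),\qquad k\in\Omega.$$
*It satisfies $\|w\|_1+\|W\|\le C_0\|F\|_2$.*

*Proof.* For $\zeta\in\partial\Omega$ put $f(\zeta)=R_\zeta F(\zeta)$. Then $\|f(\zeta)\|\le C\|F\|_2(1+|\zeta|)^{-3}$. For $k$ in the interior of $\Omega$ define
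$$w(k)=\frac1{2\pi i}\int_{\partial\Omega}\frac{f(\zeta)}{\zeta-k}\,d\zeta,\qquad W=-\frac1\pi\int_{\partial\Omega}f(\zeta)\,d\zeta.$$
We have $f(\zeta)'+2ikf(\zeta)=F(\zeta)-2i(\zeta-k)f(\zeta)$. Cauchy's formula for $F$ now gives the equation.

The bound on $W$ is clear. For $k\in\Omega\setminus\Omega_{\rm out}$ we have $|\zeta-k|\ge(1+|k|)/C$, which gives the bound on $w(k)$. On $\Omega_{\rm out}$, the equation gives $w(k)=R_k(W+F(k))$. This yields the same bound, and also continuity up to $\partial\Omega$.

For uniqueness, let $F=0$. Then $w(k)=R_kW$ for non-real $k\in\Omega$. So $w$ extends to an entire function that tends to zero at infinity. Hence $w=0$ and $W=0$. ∎

### 6.2. Construction of $\mathcal W$

Given $(w,W)$, apply Lemma 6.2 with $F=U[W,V]-w^2$. Fix an absolute constant
$$0<r\le\min\{1/40,\ \varepsilon_0/2,\ 1/(8C_0)\}.$$
By (4.9), for small $\varepsilon$ the resulting map is a contraction of the ball $\|w\|_1+\|W\|\le r$. So **(6.1) has exactly one solution $(w,W)$ in this ball**. It satisfies $\|w\|_1+\|W\|\le C\|V\|^2$. We set $\mathcal W_1[V]=W$.

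The involution $(w(k),W)\mapsto(\overline{w(-\overline k)},\overline W)$ preserves (6.1). By uniqueness, $W$ is real and $w(-\overline k)=\overline{w(k)}$. Uniqueness also shows that $\mathcal W_1$ is even and commutes with translations.

To prove continuity, let $V_j\to V$ weak-∗. Along a subsequence, $W_j$ converges weak-∗. The functions $w_j(x,k)$ are bounded, uniformly Lipschitz in $x$ and analytic in $k$. So, along a further subsequence, they converge locally uniformly for $k$ in the interior of $\Omega$. By Lemma 4.3, the limit solves (6.1). By Lemma 6.1, it extends continuously to $\partial\Omega$, and so it lies in our ball. Thus the limit of $W_j$ is $\mathcal W_1[V]$.

After rescaling, this proves part 2 of Theorem 1.2.

### 6.3. The spectrum

Let $q=1+\mathcal W_1[V]+iV$. By analytic continuation, (6.2) holds for all $k\in\Omega$ in the open first quadrant. The function $(w(k)-w(-k))/k$ is analytic, and is bounded by $C\|w\|_1$ by the maximum principle. Therefore
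$$m_++m_-=2ik\bigl(1+O(\varepsilon^2)\bigr).$$
For $k>0$, the symmetry of $w$ gives $m_+=-\overline{m_-}$, and then $\operatorname{Im}m_+>0$. So $q$ is reflectionless on $(1,\infty)$.

By (4.12), $kG(x,x';1+k^2)$ extends analytically to the interior of $\Omega$, locally uniformly in $x,x'$. The kernel $G$ is real for $0.99<s<1$, where $k$ is imaginary. By Stieltjes inversion, $L$ has no spectrum in $(0.99,1)$, has no eigenvalue at $1$, and is purely absolutely continuous on $(1,\infty)$. It has no spectrum in $[0,0.99]$, since $|H_{\mathbb R}|\ge1-\varepsilon$.

For $s>1$, the imaginary part of (4.12) is a positive multiple of $\operatorname{Re}\bigl(y_+(x)y_+(x')^*\bigr)$. This kernel has rank two, because $y_+$ has non-zero flux. So $|H_{\mathbb R}|$ has purely absolutely continuous spectrum of multiplicity two on $[1,\infty)$. This proves existence and part 1 of Theorem 1.2. ∎

## 7. Transparent potentials II: uniqueness and asymptotics

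### 7.1. Uniqueness in Theorem 1.2

Let $q=1+W+iV\in\mathcal B_1$ be $1$-transparent. We show that the solution from Lemma 6.1 continues to all of $\Omega$ and remains small. Fix $x$, and put $I=(0.99,\infty)$.

*Step 1: continuation.* By (4.13), $g(x,\cdot)$ is analytic and real on $(1/4,1)$. It is increasing there, since $\operatorname{Im}g>0$ in $\mathcal D_+$. Lemma 6.1 near $k=i/10$ shows that $g(x,0.99)>0$. So $g>0$ on $(0.99,1)$. By Lemma 4.4, $\arg g(x,s+i0)=\pi/2$ for a.e. $s>1$.

For $s\in\mathcal D_+$, take $k$ in the first quadrant and put $\phi(s)=\log(-2ikg)$. Then $\operatorname{Im}\phi$ is bounded and has zero boundary values a.e. on $I$. So $\phi$ extends analytically across $I$ by reflection, and
$$m_++m_-=2ike^{-\phi}.$$

Next let $d=m_+-m_-$. The bound $|\operatorname{Im}d|\le\operatorname{Im}(m_++m_-)$ shows that $\operatorname{Im}d$ is locally bounded near $I$ and vanishes on $(0.99,1)$. It vanishes a.e. on $(1,\infty)$ because $q$ is reflectionless. So $d$ also extends across $I$. The function
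$$P(k)=\tfrac12d(1+k^2)+ike^{-\phi(1+k^2)}$$
is thus analytic in the interior of $\Omega$, and $P(-\overline k)=\overline{P(k)}$. In the first quadrant, $P(k)=m_+$ and $P(-k)=-m_-$. Hence $w=P-ik$ continues the solution of Lemma 6.1.

*Step 2: smallness.* For $\operatorname{Re}k>0$ we have $\operatorname{Im}P>0$. Let $k\in\Omega\setminus\Omega_{\rm out}$ with $\operatorname{Re}k\ge1$. In the right half of $\Omega$, this point lies at a bounded hyperbolic distance from
$$k^*=\operatorname{Re}k+\tfrac i{20}(1+\operatorname{Re}k)\in\Omega_{\rm out}.$$
Since $P(k^*)=ik^*+O(\varepsilon)$, the Schwarz–Pick lemma gives $|P(k)|\le C|k|$. The left half is treated by symmetry.

So $(k+i)w(k)$ grows at most polynomially in $\Omega$, and it is bounded by $C\varepsilon$ on $\partial\Omega$. The Phragmén–Lindelöf principle, with the auxiliary factor $\exp(-\tau\sqrt{1+k^2})$, gives the same bound throughout $\Omega$. The constant does not depend on $x$.

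*Step 3: conclusion.* We have shown that $w\in X_1$ and $\|w\|_1+\|W\|\le C\varepsilon\le r$. Equation (6.1) holds on $\Omega_{\rm out}$ and hence, by continuation, on $\Omega$. The uniqueness statement of Section 6.2 gives $W=\mathcal W_1[V]$. Theorem 1.2 is proved. ∎

### 7.2. Proof of Theorem 1.3

Assume (1.1) with $c=1$, and let $q_j=q(\cdot+x_j)\to q^\infty$ be a right limit. By Proposition 1.5, $q^\infty$ is reflectionless on $(1,\infty)$.

Let $L$, $L_j$, $L^\infty$ be the corresponding operators on the line. For non-real $s$ and $f\in L^2$, the vectors $(L_j-s)^{-1}f$ are bounded in $W^{2,2}$, and each weak limit point equals $(L^\infty-s)^{-1}f$. So $L_j\to L^\infty$ in the weak resolvent sense, and hence in the strong resolvent sense.

Let $\chi$ be continuous with compact support in $(-1,1)$. By (1.1), $\chi(L)$ is compact. Its translates $\chi(L_j)$ therefore tend strongly to zero, and so $\chi(L^\infty)=0$.

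Thus $q^\infty$ is $1$-transparent, and Theorem 1.2 gives $\operatorname{Re}q^\infty=1+\mathcal W_1[\operatorname{Im}q^\infty]$. Since $\mathcal W_1$ is weak-∗ continuous and commutes with translations, $u(\cdot+x_j)\to0$ weak-∗. Every sequence $x_j\to\infty$ has a subsequence along which a right limit exists, so the first assertion follows.

If $u=0$ on $\mathbb R_+$, then (1.1) follows from Theorem 1.2 and Lemma 4.4. A bounded integrable $u$ changes the resolvent of $\mathbf H$ by a trace class operator. This preserves the essential spectrum and, by the Kuroda–Birman theorem, the absolutely continuous part. ∎

## 8. Step potentials: proof of Theorem 1.4

### 8.1. Two potentials with the same left half

Let $q$ and $\tilde q$ satisfy (3.4), agree on $(-\infty,0)$, and be reflectionless on a set $E\subset(1/4,\infty)$ of positive measure. They have the same $\theta(0,s)$ and $m_-(0,s)$. By Lemma 4.4, their functions $m_+(0,s)$ agree on $E$, and hence in $\mathcal D_+$.

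Put $D=G(s)-\tilde G(s)$. By (4.13) and analytic continuation,
$$e^TDe=0\qquad\text{for }\operatorname{Re}s>1/4,\ \operatorname{Im}s>0,\tag{8.1}$$
where $e$ is evaluated at $x=0$.

For real $\omega$ with $|\omega|\le\varepsilon$, put
$$\lambda=\sqrt{s^2-\omega^2}\sim s,\qquad\tanh\theta_\omega=-\frac{\omega}{s+\lambda},\qquad B_\omega=B(\theta_\omega).$$
The matrix $B_\omega$ is analytic in the whole upper half-plane, tends to the identity at infinity, and is real for $s>1/4$. On an interval where $V=\omega$, the substitution $y=B_\omega(\hat a,\hat b)^T$ decouples (3.1):
$$\hat a''=(\operatorname{Re}q-\lambda)\hat a,\qquad\hat b''=(\operatorname{Re}q+\lambda)\hat b.\tag{8.2}$$

Let $\hat G=B_\omega^{-1}GB_\omega^{-1}$ and $\hat D=B_\omega^{-1}DB_\omega^{-1}$, and let $\hat\eta=\hat a(0)/\hat b(0)$ for the solution $n_-$. Then (8.1) becomes
$$\hat D_{11}-2\hat\eta\hat D_{12}+\hat\eta^2\hat D_{22}=0.\tag{8.3}$$
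Since $\theta_\omega(-\overline s)=-\overline{\theta_\omega(s)}$, the symmetry (3.2) gives
$$\hat D_{22}(s)=-\overline{\hat D_{11}(-\overline s)}.\tag{8.4}$$

**Lemma 8.1.** *Suppose in addition that $q$ and $\tilde q$ are constant on each interval $[n\ell,(n+1)\ell)$ and differ on $[0,\ell)$. Then $\operatorname{Im}q$ is constant on $(-\infty,0)$.*

*Proof.* Suppose not. Then there is $x_0<0$ such that $V=\omega$ on $(x_0,0)$ and $V=\omega'\ne\omega$ on $(x_0-\ell,x_0)$. Write $z=\sqrt s$ and $\varphi=\arg z\in(0,\pi/2)$.

*Step 1: the size of $D$.* For $q=0$, the resolvent kernel is
$$G_0(x,0)=\frac1{2z}\operatorname{diag}\bigl(ie^{iz|x|},-e^{-z|x|}\bigr).$$
In the sector $\pi/16\le\varphi\le7\pi/16$, iteration of the resolvent identity gives
$$G(x,0)=G_0(x,0)+O(|z|^{-3}e^{-\sigma|z||x|})$$
for some $\sigma>0$. The same holds for $\tilde G$. Inserting this into the resolvent identity for $G-\tilde G$, we obtain $D=z^{-3}D_0+O(|z|^{-5})$.

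The diagonal entries of $D_0$ are non-zero multiples of $\operatorname{Re}(q_0-\tilde q_0)$, and the off-diagonal entries are non-zero multiples of $\operatorname{Im}(q_0-\tilde q_0)$. Here $q_0,\tilde q_0$ are the values on $[0,\ell)$. Thus $D_0\ne0$, and in this sector
$$\max_{i,j}|\hat D_{ij}|\asymp|z|^{-3},\qquad|z|\to\infty.\tag{8.5}$$

*Step 2: the size of $\hat\eta$.* Fix $\varphi\in(0,\pi/4)$ and normalise $n_-$ by $b(x_0)=1$. One iteration of (4.3) and (4.4), with $x_1=x_0$ and $\kappa^2-\mu^2=2s$, gives
$$a(x_0)=-\frac{\omega'+o(1)}{2s},\qquad a'(x_0)=-z\,\frac{\omega'+o(1)}{2s},\qquad b'(x_0)=z(1+o(1)).$$
Since $\theta_\omega=-\omega/(2s)+O(s^{-3})$, at the point $x_0$ we have
$$\hat a\sim\frac{\omega-\omega'}{2s},\qquad\hat a'\sim z\hat a,\qquad\hat b\sim1,\qquad\hat b'\sim z.$$
On $(x_0,0)$, the equations (8.2) have the form $\hat a''=(-z^2+O(1))\hat a$ and $\hat b''=(z^2+O(1))\hat b$. The standard Volterra estimates give
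$$\hat a(0)\sim\frac{\omega-\omega'}{2s}\,\frac{1+i}2\,e^{-iz|x_0|},\qquad\hat b(0)\sim e^{z|x_0|}.$$
Consequently, along this ray,
$$\lim_{|z|\to\infty}\frac{\log|\hat\eta|}{|z|}=-|x_0|(\cos\varphi-\sin\varphi).\tag{8.6}$$

*Step 3: a contradiction.* By (8.3) and (8.6), $|\hat D_{11}|\le Ce^{-\tau|z|}$ on the ray $\varphi=\pi/8$, for some $\tau>0$. Apply the Phragmén–Lindelöf principle to $\hat D_{11}\exp(\tau e^{i\pi/16}z)$ in the sector $\pi/8\le\varphi\le7\pi/16$, $|z|\ge1$. This function is bounded on both rays, and so it is bounded in the sector. Hence there is $\tau_1>0$ such that
$$|\hat D_{11}|\le Ce^{-\tau_1|z|},\qquad\pi/8\le\varphi\le3\pi/8.$$
By (8.4), the same bound holds for $\hat D_{22}$. By (8.5), $|\hat D_{12}|\ge|z|^{-3}/C$ for large $|z|$ in this sector.

Now (8.3) gives $|\hat\eta|\le C|z|^3e^{-\tau_1|z|}$ on every ray with $\pi/8\le\varphi<\pi/4$, where $\tau_1$ is independent of $\varphi$. This contradicts (8.6) when $\varphi$ is close to $\pi/4$. ∎

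The next lemma does not require step potentials.

**Lemma 8.2.** *In the setting of Section 8.1, if $\operatorname{Im}\tilde q$ is constant on $\mathbb R$, then $q=\tilde q$.*

*Proof.* Let $\operatorname{Im}\tilde q=\omega$. On $(-\infty,0)$, the component $\hat a$ of $n_-$ is $O(e^{\gamma x})$ and solves
$$\hat a''=\mu^2\hat a+(W+s-\lambda)\hat a,\qquad|W+s-\lambda|\le2\varepsilon.$$
The estimate for the first operator in (4.3) forces $\hat a=0$. Thus $\hat\eta=0$ and $\theta(0,s)=\theta_\omega$. By (8.3), analytic continuation and (8.4), $\hat D_{11}=\hat D_{22}=0$ in the upper half-plane.

For $\tilde q$, the equations (8.2) hold on the whole line. So its transformed Green's matrix is diagonal. The $(2,2)$ entry of that matrix is real for $s>1/4$, because $\operatorname{Re}\tilde q+\lambda>0$. Hence the matrix $\hat G$ of $q$ satisfies $\operatorname{Im}\hat G_{22}(s+i0)=0$ for $s>1/4$.

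On the other hand,
$$\operatorname{Im}G=G^*(\operatorname{Im}M_++\operatorname{Im}M_-)G\ge G^*(\operatorname{Im}M_-)G.$$
By Lemma 4.4, $\operatorname{Im}M_-=(\operatorname{Im}m_-)\,ee^T$ on the boundary. So, a.e. on $E$,
$$0=\operatorname{Im}\hat G_{22}\ge(\operatorname{Im}m_-)|\hat G_{12}|^2,\qquad\operatorname{Im}m_->0.$$
Thus $\hat G_{12}$ vanishes a.e. on $E$, and hence identically, by the Luzin–Privalov theorem. We conclude that $D=0$, and so $M_+=\tilde M_+$. The uniqueness theorem [PS1, Theorem 1.4] with $\alpha=\infty$ gives $q=\tilde q$. ∎

### 8.2. Concluding the argument

Let $X$ be the set of two-sided sequences obtained as limits of $(q_{n+n_j})_n$ with $n_j\to+\infty$. It is compact and shift invariant. We identify its elements with step potentials. By Proposition 1.5, they are all reflectionless on a fixed set $E$ of positive measure.

We claim that two elements of $X$ that agree for $n<0$ also agree at $n=0$. Suppose that $p,\tilde p\in X$ violate this. By Lemma 8.1, $\operatorname{Im}p_n$ is constant for $n<0$.

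Let $Y\subset X$ be the set of limits of $(p_{n+n_j})_n$ with $n_j\to-\infty$. It is non-empty, compact and shift invariant, and its elements have constant imaginary part. By Lemma 8.2, an element of $X$ that agrees with some $v\in Y$ for $n<0$ is equal to $v$.

By compactness, there is $N$ with the following property. If an element of $X$ agrees with some $v\in Y$ at $N$ consecutive sites, then it agrees with $v$ at the next site, and hence at all later sites. Every block of $p$ of length $N$ that lies far enough to the left agrees with some $v\in Y$. It is also a block of $\tilde p$. So $p_0=v_0=\tilde p_0$, a contradiction. The claim is proved.

By compactness again, there is $N'$ such that, within $X$, any $N'$ consecutive values determine the next one. For large $n$, the block $(q_{n-N'},\dots,q_n)$ occurs in an element of $X$. So $q_n$ is a fixed function of the preceding $N'$ values. Since there are finitely many blocks, $(q_n)$ is eventually periodic. ∎

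## 9. Concluding remarks

### 9.1. Sparse potentials

Suppose that some right limit of $q$ is constant on a left half-line, but not on $\mathbb R$. Then $S_{\rm ac}\cap(s_*(q),\infty)$ is a null set. Indeed, otherwise Proposition 1.5 makes this limit reflectionless on a set of positive measure. The constant potential with the same left half is reflectionless on that set too, which contradicts Lemma 8.2.

### 9.2. The range of the results

The threshold and the class $\mathcal B_c$ guarantee that one channel is closed. At low energies of a general complex potential, both channels may be open and the reduction of Section 4 is not available. We do not know whether Theorem 1.4 holds there, or how to describe the transparent potentials outside $\mathcal B_c$. It also remains open which condition on $\nu$ is equivalent to $u\in L^2$ in Theorem 1.3.

## References

[A] K. R. Acharya, *Remling's theorem for vector-valued discrete Schrödinger operators*, arXiv:2603.00299.

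[B] G. Borg, *Eine Umkehrung der Sturm–Liouvilleschen Eigenwertaufgabe*, Acta Math. 78 (1946).

[BP] S. V. Breimesser, D. B. Pearson, *Asymptotic value distribution for solutions of the Schrödinger equation*, Math. Phys. Anal. Geom. 3 (2000).

[CF] S. L. Carvalho, D. C. P. Freitas, *The oracle theorem for matrix-valued Jacobi operators*, arXiv:2607.03507.

[CGHL] S. Clark, F. Gesztesy, H. Holden, B. M. Levitan, *Borg-type theorems for matrix-valued Schrödinger operators*, J. Differential Equations 167 (2000).

[D] S. A. Denisov, *On the continuous analog of Rakhmanov's theorem for orthogonal polynomials*, J. Funct. Anal. 198 (2003).

[GJY] L. Ge, S. Jitomirskaya, J. You, *Kotani theory, Puig's argument, and stability of the Ten Martini Problem*, arXiv:2308.09321; *The robust Ten Martini Problem*, arXiv:2609.15812.

[HMR] I. Hur, M. McBride, C. Remling, *The Marchenko representation of reflectionless Jacobi and Schrödinger operators*, arXiv:1401.7704.

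[K] S. Kotani, *Jacobi matrices with random potentials taking finitely many values*, Rev. Math. Phys. 1 (1989).

[KLS] S. Klassert, D. Lenz, P. Stollmann, *Delone measures of finite local complexity and applications to spectral theory of one-dimensional continuum models of quasicrystals*, Discrete Contin. Dyn. Syst. 29 (2011).

[KS] S. Kotani, B. Simon, *Stochastic Schrödinger operators and Jacobi matrices on the strip*, Comm. Math. Phys. 119 (1988).

[M] J. Moser, *Convergent series expansions for quasi-periodic motions*, Math. Ann. 169 (1967).

[PS1] A. Pushnitski, F. Štampach, *The Borg–Marchenko uniqueness theorem for complex potentials*, arXiv:2503.03248.

[PS2] A. Pushnitski, F. Štampach, *Schrödinger operators on the half-line with integrable complex potentials*, arXiv:2601.05112.

[R1] C. Remling, *The absolutely continuous spectrum of one-dimensional Schrödinger operators*, Math. Phys. Anal. Geom. 10 (2007).

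[R2] C. Remling, *The absolutely continuous spectrum of Jacobi matrices*, Ann. of Math. 174 (2011).

[R3] C. Remling, *Generalized reflection coefficients*, arXiv:1406.1481.
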